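\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)},ref=\alph*}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[A short proof of the escape of entropy inequality]{A short proof of the
escape of entropy inequality for countable Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iommi, Todd and Velozo bounded the limiting entropy of a sequence of invariant
measures on a countable Markov shift in terms of the entropy of the limit, the
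mass that escapes, and the entropy at infinity. We give a short and elementary
proof of their theorem. A sum over paths assigns a non-negative cost to each edge
of the graph. This cost controls the entropy that a finite partition fails to
see, and its integral is known exactly for every invariant measure. The theorem
then follows from Fatou's lemma.
\end{abstract}

\maketitle

\section{Introduction}

On a subshift of finite type, a limit of invariant probability measures is a
probability measure, and its entropy is at least the limiting entropy of the
sequence. On a countable Markov shift (CMS) $(\Sigma,\sigma)$, part of the mass
can drift towards larger and larger symbols and take entropy with it. The limit
$\mu$, taken cylinder by cylinder, then has total mass $|\mu|<1$. The main theorem
of Iommi, Todd and Velozo \cite[Theorem 1.1]{itv} says that each unit of lost mass
carries at most $\delta_\infty$ units of entropy, where $\delta_\infty$ is a
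combinatorial invariant of the shift. The purpose of this paper is to give a
simple proof of that result.

\begin{theorem}[Iommi--Todd--Velozo]\label{thm:main}
Suppose that $(\Sigma,\sigma)$ is a transitive CMS whose topological entropy is
finite. If the $\sigma$-invariant probability measures $\mu_n$ converge on
cylinders to a measure $\mu$, then
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}h_{\mu_n}(\sigma)\le
|\mu|\,h_{\mu/|\mu|}(\sigma)+(1-|\mu|)\,\delta_\infty .
\end{equation}
Here, and below, $|\mu|\,h_{\mu/|\mu|}(\sigma)$ means $0$ when $\mu=0$.
\end{theorem}

The constant measures the growth of the number of paths that rarely use small
symbols. We take its definition from \cite{itv}; the remaining terminology is in
Section~\ref{sec:pre}.

\begin{definition}\label{def:delta}
For $n,M,q\in\N$, let $z_n(M,q)$ count the admissible words $a_0\ldots a_{n+1}$
with $a_0,a_{n+1}\le q$ in which $a_i\le q$ for at most $(n+2)/M$ indices $i$. The
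\emph{topological entropy at infinity} is
\[
\delta_\infty:=\liminf_{q\to\infty}\,\liminf_{M\to\infty}\,\delta_\infty(M,q),
\quad\text{where}\quad
\delta_\infty(M,q):=\limsup_{n\to\infty}\frac1n\log z_n(M,q).
\]
\end{definition}

Inequalities of the form \eqref{eq:main} originate in homogeneous dynamics, in
work of Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{elmv} and of
Einsiedler, Kadyrov and Pohl \cite{ekp}. Velozo \cite{ve} proved one for geodesic
flows in pinched negative curvature. For CMS, entropy at infinity had been studied
by Ruette \cite{r} and Buzzi \cite{b}, among others, and the case of
Theorem~\ref{thm:main} in which $\mu_n$ and $\mu$ are ergodic probability measures
was obtained in \cite{itv0}. The constant $\delta_\infty$ is optimal
\cite[Theorem 1.4]{itv}, a fact that we do not reprove. Velozo \cite{v2} later
extended the inequality to potentials of finite pressure by means of an auxiliary
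Markov shift, and that extension has been applied to large deviations
\cite{irv}.

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one,
in \cite[Sections 3--6]{itv}. It establishes Katok's entropy formula for CMS, and
an entropy density statement that reduces the problem to ergodic measures. It then
counts the cylinders needed to cover the excursions away from a compact set. This
produces a second notion of entropy at infinity, which has to be compared with
$\delta_\infty$.

None of these steps is needed here, and no ergodic theorem is used. Fix
$\lambda>\delta_\infty$. In Section~\ref{sec:cost} we give each edge $a\to b$ a
cost $c(a,b)\ge0$, with $\sum_b e^{-c(a,b)}\le1$, such that
\[
\int c\,d\nu=\lambda|\nu|+t\,\nu\{x_0\le q\}
\]
for some constants $t,q$ and all invariant $\nu$. One may think of $c(a,b)$ as the
length of a code word for $b$, when $b$ follows $a$. In Section~\ref{sec:ineq} we
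show that merging all symbols larger than $r$ into one destroys no more entropy
than the mean cost of the merged symbols. In Section~\ref{sec:proof} we pass to
the limit. The term containing $t$ is continuous, so the cost that disappears in
the limit is exactly $\lambda(1-|\mu|)$, and this gives the last term of
\eqref{eq:main}. Section~\ref{sec:app} contains two immediate consequences.

Several ingredients are borrowed. The plan of comparing the entropy with that of a
finite partition, up to an error term, is the plan of \cite{ekp,ve,itv}, and
Lemma~\ref{lem:finite} is a version of a step in \cite[Section 5]{itv}. Potentials
that penalise the small symbols are used to study entropy and pressure at infinity
in \cite[Section 7]{itv} and \cite{rs,v2}. Building a subinvariant vector from a
sum over paths is classical; see Vere-Jones \cite{vj}. Using such a vector to
normalise a potential by a coboundary is a device found in the work of Sarig
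\cite{sa} and of Buzzi and Sarig \cite{bs}. Our contribution is to use the
normalised potential as the error term (Proposition~\ref{prop:ineq}), and to see
that this suffices for the theorem. We assume only the textbook facts about
entropy listed in Section~\ref{sec:entropy}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic definitions for CMS}
Consider a directed graph with vertex set $\N=\{1,2,\ldots\}$ and no multiple
edges, and write $a\to b$ if there is an edge from $a$ to $b$. The associated CMS
is the left shift $\sigma$ on
\[
\Sigma:=\{(x_0,x_1,\ldots): x_i\to x_{i+1}\text{ for all }i\ge0\}.
\]
A word $a_0\ldots a_n$, $n\ge0$, is \emph{admissible} if $a_i\to a_{i+1}$ for all
$i<n$. It has length $n+1$, it goes from $a_0$ to $a_n$, and the points of
$\Sigma$ that begin with it form the \emph{cylinder} $[a_0,\ldots,a_n]$. The shift
is \emph{transitive} if there is an admissible word from any symbol to any other.
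We put $K_q:=\{x\in\Sigma:x_0\le q\}$.

Let $Z_n$ be the number of admissible words of length $n+1$ from $1$ to $1$. The
\emph{topological entropy} of a transitive CMS is
$h_{top}(\sigma):=\limsup_n\frac1n\log Z_n$. Suppose that it is finite. Then every
$Z_n$ is finite, because $Z_{kn}\ge Z_n^k$. Also
$\delta_\infty\le h_{top}(\sigma)$, because words from $a$ to $b$ become words
from $1$ to $1$ on adding a fixed prefix and a fixed suffix.

\subsection{Convergence on cylinders}
Let $\M_{\le1}(\Sigma,\sigma)$ be the set of invariant Borel measures $\nu$ with
$|\nu|:=\nu(\Sigma)\le1$, and $\M(\Sigma,\sigma)$ the subset where $|\nu|=1$. A
sequence $(\mu_n)_n$ in $\M(\Sigma,\sigma)$ \emph{converges on cylinders} to a
Borel measure $\mu$ if $\mu_n(C)\to\mu(C)$ for each cylinder $C$. In that case
Fatou's lemma for series gives
\begin{equation}\label{eq:fatou}
\int f\,d\mu\le\liminf_{n\to\infty}\int f\,d\mu_n
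\end{equation}
for every $f\ge0$ that depends on finitely many coordinates.

The limit $\mu$ lies in $\M_{\le1}(\Sigma,\sigma)$. Indeed, \eqref{eq:fatou} shows
that $|\mu|\le1$ and that $\mu(\sigma^{-1}C)\le\mu(C)$ for each cylinder $C$. Both
sides of the latter sum to $|\mu|$ over the cylinders of a given length, so they
are equal.

\subsection{Entropy of a measure}\label{sec:entropy}
For random variables with countably many values, $H(U)$ denotes Shannon entropy,
and $H(U\mid V)$ is the average of the entropies of $U$ on the atoms $\{V=v\}$.
Both lie in $[0,\infty]$. We use the chain rule, the fact that further
conditioning cannot increase entropy, and the bound $H(U)\le\log N$ when $U$ takes
at most $N$ values; see \cite[Chapter 1]{do}. We also use Gibbs' inequality: for a
probability vector $(p_b)_b$ and numbers $c_b\ge0$,
\begin{equation}\label{eq:gibbs}
\sum_b e^{-c_b}\le1\quad\Longrightarrow\quad
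-\sum_b p_b\log p_b\le\sum_b p_bc_b .
\end{equation}
It is obtained by summing $-p_b\log p_b\le p_bc_b+e^{-c_b}-p_b$, which is a form
of $\log y\le y-1$.

Let $\cP_r$ be the finite partition $\{[1],\ldots,[r],\Sigma\setminus K_r\}$, and
let $\cP_r^k:=\bigvee_{i=0}^{k-1}\sigma^{-i}\cP_r$. For
$\nu\in\M(\Sigma,\sigma)$ we have
\begin{equation}\label{eq:ks}
h_\nu(\cP_r):=\lim_{k\to\infty}\frac1kH_\nu(\cP_r^k)=\inf_k\frac1kH_\nu(\cP_r^k),
\qquad
h_\nu(\sigma)=\lim_{r\to\infty}h_\nu(\cP_r).
\end{equation}
The last equality holds because entropy can be computed along any increasing
sequence of finite partitions that generates the Borel sets
\cite[Theorem 4.22]{wa}. The partitions $\cP_r^r$ form such a sequence, and
$h_\nu(\cP_r^r)=h_\nu(\cP_r)$.

\section{A cost function on the edges}\label{sec:cost}

This section contains all the counting in the paper. It is also the only place
where transitivity and finite entropy are used. A function $c(a,b)$ on the edges
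is identified with the function $x\mapsto c(x_0,x_1)$ on $\Sigma$.

\begin{proposition}\label{prop:cost}
Let $(\Sigma,\sigma)$ be a transitive CMS of finite topological entropy, and let
$\lambda>\delta_\infty$. There exist $q\in\N$, $t\ge0$ and a function $c\ge0$ on
the edges such that
\begin{enumerate}
\item\label{it:kraft} $\sum_{b:\,a\to b}e^{-c(a,b)}\le1$ for every $a\in\N$;
\item\label{it:mean} $\int c\,d\nu=\lambda|\nu|+t\,\nu(K_q)$ for every
$\nu\in\M_{\le1}(\Sigma,\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $M,q$ with $\delta_\infty(M,q)<\lambda$, and then $t\ge0$ with
$\lambda+t/M>h_{top}(\sigma)$. Set $\psi(a):=\lambda+t$ for $a\le q$ and
$\psi(a):=\lambda$ for $a>q$. Give a word $a_0\ldots a_n$ the weight
$e^{-\psi(a_0)-\cdots-\psi(a_n)}$, and let $u(a)$ be the total weight of the
admissible words from $a$ to $1$. Transitivity gives $u(a)>0$. If $a\to b$, then
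$a$ can be prefixed to any word from $b$ to $1$, so
\begin{equation}\label{eq:sub}
e^{-\psi(a)}\sum_{b:\,a\to b}u(b)\le u(a).
\end{equation}

We claim that $u$ is finite. Split the admissible words of length $n+2$ from $1$
to $1$ according to whether or not they have at most $(n+2)/M$ letters $\le q$.
This bounds their total weight by
\[
z_n(M,q)\,e^{-\lambda(n+2)}+Z_{n+1}\,e^{-(\lambda+t/M)(n+2)},
\]
which decays exponentially in $n$ by the choice of $M$, $q$ and $t$. As there are
finitely many such words of each length, $u(1)<\infty$. By \eqref{eq:sub},
finiteness passes from $a$ to $b$ whenever $a\to b$, so the claim follows from
transitivity.

Define
\[
c(a,b):=\psi(a)+\log u(a)-\log u(b).
\]
Then (\ref{it:kraft}) is a restatement of \eqref{eq:sub}, and it implies $c\ge0$.

For (\ref{it:mean}), put $g(x):=\log u(x_0)$ and $f:=g-g\circ\sigma$. Since
$c=\psi(x_0)+f$, we must show that $\int f\,d\nu=0$. The function $g$ need not be
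integrable, so we truncate it. Let $g_N:=\max\{-N,\min\{g,N\}\}$ and
$f_N:=g_N-g_N\circ\sigma$. By invariance, $\int f_N^+\,d\nu=\int f_N^-\,d\nu$. As
$N\to\infty$ we have $f_N^\pm\uparrow f^\pm$, so
$\int f^+\,d\nu=\int f^-\,d\nu$. This common value is finite, because $c\ge0$
gives $f\ge-(\lambda+t)$.
\end{proof}

\section{Main entropy inequality}\label{sec:ineq}

We now bound the entropy that is invisible to $\cP_r$. This partition identifies
each symbol up to $r$, so only the larger symbols have to be paid for. The measure
is not assumed to be ergodic.

\begin{proposition}\label{prop:ineq}
Let $c\ge0$ be a function on the edges with $\sum_{b:\,a\to b}e^{-c(a,b)}\le1$ for
all $a$. Then, for all $\nu\in\M(\Sigma,\sigma)$ and $r\in\N$,
\[
h_\nu(\sigma)\le h_\nu(\cP_r)+\int_{\{x_1>r\}}c\,d\nu .
\]
\end{proposition}

\begin{proof}
Call the integral $I$. View the coordinates as a stationary process $(X_i)_i$ on
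$(\Sigma,\nu)$. Fix $s\in\N$, and let $Y_i:=\min\{X_i,r+1\}$ and
$V_i:=\min\{X_i,s+1\}$. These are the processes defined by $\cP_r$ and $\cP_s$.
Write $X_1^n$ for $(X_1,\ldots,X_n)$, and likewise for $Y$ and $V$.

If $Y_1\le r$, then $Y_1$ determines $X_1$. On an atom $\{X_0=a,\ Y_1=r+1\}$, the
entropy of $X_1$ is at most the conditional mean of $c(a,X_1)$, by
\eqref{eq:gibbs}. Averaging gives $H(X_1\mid X_0,Y_1)\le I$. By the chain rule and
stationarity,
\begin{equation}\label{eq:chain}
H(V_1^n\mid X_0,Y_1^n)\le H(X_1^n\mid X_0,Y_1^n)
\le\sum_{i=1}^nH(X_i\mid X_{i-1},Y_i)\le nI .
\end{equation}

It remains to remove the conditioning on $X_0$, whose entropy may be infinite. We
replace it by $T:=\min\{X_0,n+1\}$. The atoms of $(T,Y_1^n)$ inside
$\{X_0\le n\}$ are atoms of $(X_0,Y_1^n)$, so by \eqref{eq:chain} they contribute
at most $nI$ to $H(V_1^n\mid T,Y_1^n)$. The other atoms have total mass
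$\nu\{X_0>n\}$, and on each of them $V_1^n$ has entropy at most $n\log(s+1)$.
Hence
\begin{align*}
H(V_1^n)&\le H(Y_1^n)+H(T)+H(V_1^n\mid T,Y_1^n)\\
&\le H(Y_1^n)+\log(n+1)+nI+\nu\{X_0>n\}\,n\log(s+1).
\end{align*}
Dividing by $n$ and letting $n\to\infty$ gives
$h_\nu(\cP_s)\le h_\nu(\cP_r)+I$. Now let $s\to\infty$ and use \eqref{eq:ks}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first check that, as seen by a fixed partition $\cP_r$, the escaping mass
carries no entropy. The reason is that all of it ends up in a single atom of
$\cP_r^k$.

\begin{lemma}\label{lem:finite}
If $(\mu_n)_n$ in $\M(\Sigma,\sigma)$ converges on cylinders to $\mu$, then for
every $r\in\N$,
\[
\limsup_{n\to\infty}h_{\mu_n}(\cP_r)\le|\mu|\,h_{\mu/|\mu|}(\sigma).
\]
\end{lemma}

\begin{proof}
Fix $k$, and let $P$ be an atom of $\cP_r^k$ other than
$\{x_0,\ldots,x_{k-1}>r\}$. Then $P\subset E:=\sigma^{-i}[a]$ for some $i<k$ and
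$a\le r$. By invariance, $\mu_n(E)=\mu_n[a]\to\mu[a]=\mu(E)$. Applying
\eqref{eq:fatou} to the indicators of both $P$ and $E\setminus P$, we get
$\mu_n(P)\to\mu(P)$.

The function $\eta(y):=-y\log y$ is continuous on $[0,1]$, with values in
$[0,1/e]$. Allowing $1/e$ for the one exceptional atom, we obtain
\[
\limsup_{n\to\infty}H_{\mu_n}(\cP_r^k)
\le\frac1e+\sum_{P\in\cP_r^k}\eta(\mu(P))
=\frac1e+\eta(|\mu|)+|\mu|\,H_{\mu/|\mu|}(\cP_r^k),
\]
where the last term is $0$ if $\mu=0$. Since
$h_{\mu_n}(\cP_r)\le\frac1kH_{\mu_n}(\cP_r^k)$, the lemma follows on dividing by
$k$ and letting $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda>\delta_\infty$, and take $q$, $t$ and $c$ from
Proposition~\ref{prop:cost}. For all $n$ and $r$, Proposition~\ref{prop:ineq} and
Proposition~\ref{prop:cost}(\ref{it:mean}) give
\[
h_{\mu_n}(\sigma)\le h_{\mu_n}(\cP_r)+\lambda+t\,\mu_n(K_q)
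-\int_{\{x_1\le r\}}c\,d\mu_n .
\]
The set $K_q$ is a finite union of cylinders, so $\mu_n(K_q)\to\mu(K_q)$. Using
Lemma~\ref{lem:finite} for the first term and \eqref{eq:fatou} for the last, we
find
\[
\limsup_{n\to\infty}h_{\mu_n}(\sigma)\le|\mu|\,h_{\mu/|\mu|}(\sigma)
+\lambda+t\,\mu(K_q)-\int_{\{x_1\le r\}}c\,d\mu .
\]
As $r\to\infty$, the integral increases to
$\int c\,d\mu=\lambda|\mu|+t\,\mu(K_q)$. The terms containing $t$ cancel, leaving
\[
\limsup_{n\to\infty}h_{\mu_n}(\sigma)\le
|\mu|\,h_{\mu/|\mu|}(\sigma)+(1-|\mu|)\lambda .
\]
Letting $\lambda\downarrow\delta_\infty$ completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

Consequences of Theorem~\ref{thm:main} for measures of maximal entropy,
equilibrium states and suspension flows are developed in \cite[Section 8]{itv}. We
recall only the upper semi-continuity of entropy \cite[Theorem 8.1]{itv}, together
with a uniform approximation statement that comes from the method used here.

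\begin{corollary}
Let $(\Sigma,\sigma)$ be a transitive CMS of finite topological entropy, and give
$\M(\Sigma,\sigma)$ the weak$^*$ topology.
\begin{enumerate}
\item The map $\nu\mapsto h_\nu(\sigma)$ is upper semi-continuous.
\item As $r\to\infty$, $h_\nu(\cP_r)\to h_\nu(\sigma)$ uniformly on compact
subsets of $\M(\Sigma,\sigma)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Cylinders are open and closed, so weak$^*$ convergence implies convergence on
cylinders. Part (a) is therefore the case $|\mu|=1$ of Theorem~\ref{thm:main}. For
(b), Propositions~\ref{prop:cost} and~\ref{prop:ineq} give
\[
0\le h_\nu(\sigma)-h_\nu(\cP_r)\le
\lambda+t\,\nu(K_q)-\int_{\{x_1\le r\}}c\,d\nu .
\]
The right-hand side is upper semi-continuous in $\nu$ by \eqref{eq:fatou}, and it
decreases to $0$ as $r\to\infty$. By Dini's theorem it does so uniformly on
compact sets.
\end{proof}

\end{document}
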